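\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tmix}{t_{mix}}
\newcommand{\Kc}{K_c^{(2)}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Mixing profiles for the Blume-Capel model]{Mixing Profiles for the Mean-Field Blume-Capel Model on the Whole Phase Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10; Secondary 60K35}

\begin{abstract}
We find the limiting shape of the worst-case total variation distance for the Glauber dynamics of the mean-field Blume-Capel model at every point of its parameter space. This gives the mixing time with its leading constant everywhere. The rapid mixing region has cutoff with an explicit Gaussian profile. On the boundary of that region the mixing time has order $n^{3/2}$ along the second-order curve, $n^{5/3}$ at the tricritical point and $n^{4/3}$ along the metastable curve. In these three cases, and throughout their scaling windows, the profile is given by a one-dimensional diffusion. In the slow mixing region we obtain an Eyring-Kramers formula, including the curve where the saddle is degenerate.
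\end{abstract}

\maketitle

\section{Introduction}

The mixing time of a Markov chain tells how long the chain must run before it can be used as a sample from equilibrium. For the Glauber dynamics of a spin system one would like to read this time off the free energy. The mean-field Blume-Capel (BC) model is a natural test case. Its two parameters, the inverse temperature $\beta$ and the interaction strength $K$, produce a continuous phase transition, a discontinuous one, and a tricritical point where the two meet \cite{EOT}.

Kovchegov, Otto and Titus \cite{KOT} located the curve $K=K_*(\beta)$ that separates rapid from slow mixing in this model; see also the survey \cite{KO}. For $K<K_*$ they obtained the bound $\tmix(\ve)\le \alpha^{-1}n\log(n/\ve)$, for any $0<\alpha<1-K/K_*$ and large $n$. For $K>K_*$ they obtained an exponential lower bound. Their results leave open the true asymptotics in both regions, and do not cover the curve itself.

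More is known for related models. For the mean-field Ising model, Levin, Luczak and Peres \cite{LLP} proved cutoff at high temperature and the order $n^{3/2}$ at criticality. Ding, Lubetzky and Peres \cite{DLP} treated the critical window, and Karageorgiou and Prodromidis \cite{KP} found the high temperature limit profile. For the mean-field Potts model, Cuff et al.\ \cite{CDLLPS} proved cutoff below the spinodal point and the order $n^{4/3}$ at that point. Kim and Lee \cite{KL} gave sharp low temperature asymptotics for that model when the saddles are nondegenerate. See also \cite{SMZ} for $p$-spin models and \cite{BBL} for cutoff of density dependent processes near an attracting equilibrium. The critical results in \cite{LLP,DLP,CDLLPS,SMZ} determine the mixing time up to a constant factor.

In this paper we compute the limit profile of the BC dynamics for \emph{all} $\beta>0$ and $K>0$. For $K<K_*$ there is cutoff at $n\log n/(2\lambda)$, where $\lambda=1-4\beta K/(e^\beta+2)$, and we identify the mixing time up to $o(n)$. This halves the bound of \cite{KOT} in the continuous region, and improves it by an unbounded factor near the metastable curve. For $K=K_*$ we find the three power laws together with their constants. For $K>K_*$ we find the exponential rate and the prefactor. We know of no earlier proof of these statements for the BC model, and of no earlier determination of the critical or spinodal profile for the related models above.

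The main difficulty in the first two regimes is to pass from weak convergence of the magnetization to total variation convergence of the whole configuration. We do this with a smoothing lemma that holds for all parameters. It compares spin counts in blocks, as in \cite{LLP,CDLLPS}, but uses a coupling by change of measure, an idea familiar for diffusions \cite{ATW}. In the slow region we use test functions concentrated at the saddles, in the tradition of \cite{BEGK,LS}.

Section \ref{bc} describes the model and Section \ref{mt} the dynamics. The coupling estimates are in Section \ref{pc}. Section \ref{rapid} treats the rapid mixing region. Sections \ref{crit1} and \ref{crit2} treat the continuous and the discontinuous parts of the curve $K=K_*$. Section \ref{slow} treats slow mixing and ends with a table of the results.

\section{Mean-field Blume-Capel model}\label{bc}

For $\sigma\in\Omega^n=\{-1,0,1\}^n$ let $S(\sigma)=\sum_i\sigma_i$ and $m(\sigma)=S(\sigma)/n$. The BC model is the probability measure
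\[
\pi_n(\sigma)\propto\exp\Big(-\beta\sum_i\sigma_i^2+\frac{\gamma}{2n}S(\sigma)^2\Big),\qquad \gamma=2\beta K .
\]
Define
\[
c_\beta(w)=\log\frac{1+2e^{-\beta}\cosh w}{1+2e^{-\beta}},\qquad
p_s(x)=\frac{e^{-\beta s^2+\gamma xs}}{1+2e^{-\beta}\cosh\gamma x}\quad(s=-1,0,1).
\]
The law $p(x)$ has mean $c_\beta'(\gamma x)$ and variance $v(x)=c_\beta''(\gamma x)$. The \emph{drift} and the \emph{free energy functional} are
\[
b(x)=c_\beta'(\gamma x)-x,\qquad G(x)=\tfrac12\gamma x^2-c_\beta(\gamma x),\qquad\text{so that } G'=-\gamma b .
\]
For every $\beta>0$ put
\[
v_0=v(0)=\frac{2}{e^\beta+2},\qquad \Kc=\frac{e^\beta+2}{4\beta},\qquad \lambda=-b'(0)=1-\gamma v_0=1-\frac K{\Kc}.
\]
Computing the cumulants of $p(0)$ gives
\begin{equation}\label{taylor}
b(x)=-\lambda x+\frac{v_0-3v_0^2}{6}(\gamma x)^3+\frac{v_0-15v_0^2+30v_0^3}{120}(\gamma x)^5+O(x^7).
\end{equation}

Let $\beta_c=\log4$. For $w>0$, the derivative $c_\beta'''(w)$ has the sign of $\frac12e^\beta-4e^{-\beta}-\cosh w$. Hence on $(0,\infty)$ the odd function $b$ is strictly concave if $\beta\le\beta_c$, and is strictly convex and then strictly concave if $\beta>\beta_c$ \cite[Theorem 3.5]{EOT}. Set
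\[
K_*(\beta)=\inf_{w>0}\frac{w}{2\beta c_\beta'(w)} .
\]
For $\beta\le\beta_c$ this is the second-order critical value $\Kc$. For $\beta>\beta_c$ it is the metastable critical value $K_1(\beta)<\Kc$. Since $b(0)=0$ and $b<0$ on $[1,\infty)$, the convexity properties leave the following possibilities.
\begin{enumerate}
\item[(R)] $K<K_*$. The only zero of $b$ is $0$, and $0<\lambda<1$.
\item[(C)] $K=K_*$, $\beta<\beta_c$. The only zero is $0$, $b'\le0$, and $b(x)\sim-\frac{3v_0-1}{6v_0^2}x^3$ at $0$.
\item[(T)] $K=K_*$, $\beta=\beta_c$. The only zero is $0$, $b'\le0$, and $b(x)\sim-\frac9{20}x^5$ at $0$.
\item[(M)] $K=K_*$, $\beta>\beta_c$. The zeros are $0$ and $\pm z$, with $b'(0)<0$, $b'(z)=0$ and $b''(z)<0$.
\item[(S2)] $K>K_*$, $K\ge\Kc$. The zeros are $y=0$ and $\pm z$, with $b'(z)<0$. Here $b'(0)>0$ unless $K=\Kc$, in which case $b(x)\sim\frac{1-3v_0}{6v_0^2}x^3$ at $0$ and $v_0<\frac13$.
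\item[(S3)] $K_*<K<\Kc$. The zeros are $0,\pm y,\pm z$ with $0<y<z$, and $b'(0)<0$, $b'(y)>0$, $b'(z)<0$.
\end{enumerate}
The first-order transition curve $K_c^{(1)}(\beta)$ of \cite{EOT} lies in (S3). There $G(z)$ is positive, zero or negative according as $K$ is below, on or above this curve.

We use two standard descriptions of $\pi_n$. First, the identity $e^{\gamma S^2/2n}\propto\int e^{\gamma xS-n\gamma x^2/2}dx$ gives the Hubbard-Stratonovich representation
\begin{equation}\label{HS}
e^{hS}\pi_n\ \propto\ \int_\R p(x)^{\otimes n}\,e^{-nG(x)+nhx-nh^2/2\gamma}\,dx ,
\end{equation}
with a proportionality constant that does not depend on $h\in\R$.

Second, let $J$ be the Legendre transform of $c_\beta$ and let $F(x)=J(x)-\gamma x^2/2$. Tilt the product measure $p(0)^{\otimes n}$ so that each spin has mean $x$, and apply the local central limit theorem. With a normalizing constant $\mathcal Z_n$ this gives
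\begin{equation}\label{local}
\pi_n(m=x)\le\frac{e^{-nF(x)}}{\mathcal Z_n},\qquad
\pi_n(m=x)=(1+o(1))\sqrt{\frac{J''(x)}{2\pi n}}\;\frac{e^{-nF(x)}}{\mathcal Z_n}
\end{equation}
for $x\in n^{-1}\mathbb Z$. The second relation is uniform on compact subsets of $(-1,1)$. Since $J'=(c'_\beta)^{-1}$, the functions $F'$ and $-b$ have the same sign. At a zero $w$ of $b$,
\begin{equation}\label{FG}
F(w)=G(w),\qquad J''(w)=1/v(w),\qquad F'(x)\sim-b(x)/v(w)\ \text{ as }x\to w.
\end{equation}
Let $q(\sigma)=n^{-1}\sum_i\sigma_i^2$. Under the tilted measure the conditioning event has probability of order $n^{-1/2}$. So Hoeffding's inequality also gives
\begin{equation}\label{qconc}
q\to v(w)+w^2\quad\text{in probability under }\pi_n(\,\cdot\mid m=x_n),\text{ whenever }x_n\to w .
\end{equation}

\section{Glauber Dynamics and Mixing Times}\label{mt}

One step of the Glauber dynamics picks a uniform site $i$ and resamples its spin from $\pi_n$ given all the other spins. The new spin equals $s$ with probability proportional to
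\begin{equation}\label{update}
\exp\big(-(\beta-\beta K/n)s^2+\gamma s(S(\sigma)-\sigma_i)/n\big).
\end{equation}
This probability is $p_s(m(\sigma))+O(1/n)$ and is bounded below by a constant $p_*>0$. The transition matrix $P$ is reversible with respect to $\pi_n$. With $\|\cdot\|$ the total variation distance, let
\[
d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\pi_n\|,\qquad \tmix(\ve)=\min\{t:d(t)\le\ve\}.
\]
Noninteger times are rounded down. We say that the dynamics has \emph{profile $\Psi$ on the scale $T_n$} if $d(uT_n)\to\Psi(u)$ for all $u>0$. All such profiles below are continuous and decrease strictly to $0$. Therefore there is no cutoff in these cases, and
\[
\tmix(\ve)\sim\Psi^{-1}(\ve)\,T_n\qquad\text{for }0<\ve<\Psi(0+).
\]

The letters $c,C$ denote positive constants that do not depend on $n$ or on the starting configurations, and $n$ is always large. The estimates of this section and the next remain valid, with the same proofs, when $(\beta,K)$ depends on $n$ and converges. Hypotheses on $b$ then refer to the limiting parameters.

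Write $X_t$ for the chain, $S_t=S(X_t)$ and $m_t=m(X_t)$. Then $|S_{t+1}-S_t|\le2$, and
\begin{align}
\E[S_{t+1}-S_t\mid X_t]&=b(m_t)+O(1/n),\label{drift}\\
\E[(S_{t+1}-S_t)^2\mid X_t]&=q(X_t)+p_1(m_t)+p_{-1}(m_t)-2m_tc_\beta'(\gamma m_t)+O(1/n).\label{var}
\end{align}
The left side of \eqref{var} is always at least $p_*$. It tends to $2v(w)$ if $m_t$ tends to a zero $w$ of $b$ and $q(X_t)\to v(w)+w^2$.

\begin{lemma}\label{confine}
Suppose that $b<0$ on $[x,x']$ and $m_0\le x'$. With probability at least $1-e^{-cn}$ we have $m_t\le x$ for all $t\in[Cn,n^2]$. The mirror statement holds where $b>0$.
\end{lemma}

\begin{proof}
Choose $\delta,\eta\in(0,1)$ so that $b\le-2\eta$ on $I=[x-\delta,x'+\delta]$. By Azuma's inequality and a union bound, the following holds with probability at least $1-e^{-cn}$: on every interval $[j,t]\subset[0,n^2]$, the martingale part of $S$ gains at most $\delta n/2+\eta(t-j)/2$. On this event \eqref{drift} gives $S_t-S_j\le\delta n/2-\eta(t-j)$ whenever $m_j,\dots,m_{t-1}\in I$. So the magnetization never passes $x'+\delta$, falls below $x-\delta$ by time $3n/\eta$, and cannot climb back to $x$ before time $n^2$.
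\end{proof}

Partition the sites into at most three nonempty \emph{blocks} $V$. Let $N_{V,s}(\sigma)$ be the number of sites of $V$ with spin $s$. The array $N(X_t)$ is a Markov chain. If two measures are invariant under permutations within the blocks, then their total variation distance equals that of their images under $N$. This applies to $P^t(\omega,\cdot)$ and any exchangeable measure, when the blocks are the level sets of $\omega$.

Put $\theta=1-1/n$. Solving the one-step recursion for $N_{V,s}$ gives
\begin{equation}\label{duhamel}
N_{V,s}(X_t)=\theta^tN_{V,s}(X_0)+\sum_{j<t}\theta^{t-1-j}\Big(\frac{|V|}{n}p_s(m_j)+\eta_{j+1}\Big)+O\Big(\frac{|V|}n\Big),
\end{equation}
where $\eta_{j+1}$ is the increment of $N_{V,s}$ at step $j+1$ minus its conditional mean.

\section{Coupling}\label{pc}

In the \emph{monotone coupling} $(X_t,Y_t)$, both chains update the same site and use the same uniform variable to choose the new spin from the ordered set $\{-1,0,1\}$. This coupling preserves the coordinatewise order. Let
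\[
\rho_t=\sum_i|X_t(i)-Y_t(i)|,\qquad \Delta_t=m(X_t)-m(Y_t).
\]
The two laws \eqref{update} at a site are stochastically ordered. So the expected distance between the new spins is the distance between their means. The two sums $S(\sigma)-\sigma_i$ differ by at most $\rho_t$. Hence the new spins differ with probability at most $C\rho_t/n$, and
\begin{equation}\label{contract}
\E[\rho_{t+1}\mid X_t,Y_t]\le\Big(1+\frac{\bar b_t}n+\frac C{n^2}\Big)\rho_t ,
\end{equation}
where $\bar b_t$ is the maximum of $b'$ between $m(X_t)$ and $m(Y_t)$. Let $g_t$ be the average of $b'$ between these two points. By \eqref{drift},
\begin{equation}\label{diff}
\Delta_{t+1}=(1+g_t/n)\Delta_t+\xi_{t+1}+O(n^{-2}),\qquad \E[\xi_{t+1}^2\mid X_t,Y_t]\le C\rho_t/n^3,
\end{equation}
where the $\xi_t$ are martingale differences.

\begin{lemma}\label{coalesce}
Let $b(w)=0$ and $b'(w)<0$. Let $I$ be a compact interval that contains $w$ and no other zero of $b$. If $m(X_0),m(Y_0)\in I$, then $\E\rho_t\le Cne^{-ct/n}$ for all $t\le n^2$.
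\end{lemma}

\begin{proof}
By Lemma \ref{confine}, outside an event of probability $Ce^{-cn}$, both magnetizations stay during $[Cn,n^2]$ in a neighborhood of $w$ on which $b'\le b'(w)/2$. Apply \eqref{contract} until one of them leaves this neighborhood. The exceptional event contributes at most $Cne^{-cn}\le Cne^{-ct/n}$.
\end{proof}

The next lemma expresses the difference of the block counts through the two magnetizations. We write $o_P(a_n)$ for a random variable whose ratio to $a_n$ tends to $0$ in probability.

\begin{lemma}\label{response}
Let $t=t_n$ satisfy $\sqrt n\,e^{-t/n}\to0$ and $\max_{t/2\le j\le t}\E\rho_j=o(n)$. For any sequence of partitions into blocks,
\[
N_{V,s}(X_t)-N_{V,s}(Y_t)=\frac{|V|}n\sum_{j<t}\theta^{t-1-j}\big[p_s(m(X_j))-p_s(m(Y_j))\big]+o_P\big(\sqrt{|V|}\big).
\]
\end{lemma}

\begin{proof}
Subtract the two copies of \eqref{duhamel}. The initial terms and the error terms are $o(\sqrt{|V|})$. Let $e_j=\max_i\Prb\{X_j(i)\ne Y_j(i)\}$. Then $e_{j+1}\le\theta e_j+C\E\rho_j/n^2$, so $e_j=o(1)$ uniformly for $3t/4\le j\le t$.

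The difference of the counts changes only if the chosen site lies in $V$ and the chains disagree there before or after the update. So the difference of the two noise sums has variance at most
\[
C\sum_{j<t}\theta^{2(t-1-j)}\frac{|V|}n\Big(e_j+\frac{\E\rho_j}n\Big)=o(|V|).\qedhere
\]
\end{proof}

We now come to the smoothing lemma. Define
\[
D_V(\sigma,\sigma')=\frac12\sum_s|N_{V,s}(\sigma)-N_{V,s}(\sigma')|,\qquad W(\sigma,\sigma')=\sum_V\frac{D_V(\sigma,\sigma')}{\sqrt{|V|}} .
\]
Thus $D_V$ is the least number of disagreements in $V$ that can be achieved by permuting $\sigma'$ within $V$.

\begin{lemma}\label{smooth}
Let $X,Y$ be copies of the dynamics started from $\sigma,\sigma'$. For $1\le t\le n$, the laws of $N(X_t)$ and $N(Y_t)$ are within total variation distance $C\sqrt{nW(\sigma,\sigma')/t}$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1]$. We couple $X$ with a perturbed process $Y'$ started from $\sigma'$. Before each step, permute $Y'$ within the blocks so that it disagrees with $X$ at exactly $D_V$ sites of each $V$. In each block with $D_V>0$, choose spins $s_V,s_V'$ such that $X$ has more spins $s_V$ and fewer spins $s'_V$ than $Y'$ in that block.

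Pick a common uniform site $i$, say $i\in V$, and propose new spins by a maximal coupling of the laws \eqref{update}. Both proposals are accepted, with one exception. If $D_V>0$, the configurations agree at $i$, and the proposal for $Y'$ is $s_V'$, then with probability $\eta/\sqrt{|V|}$ that proposal is replaced by $s_V$.

The count $D_V$ can increase only when the proposals differ, and then by at most one. This has probability at most $C\sum_UD_U/n\le CW/\sqrt n$. Now suppose that $D_V>0$. If $i$ is a disagreement, then $D_V$ decreases when the proposals agree. If $i$ is an agreement, then $D_V$ decreases when both proposals are $s'_V$ and the replacement occurs. In both cases the probability of a decrease is at least $p_*\eta/\sqrt{|V|}$. Averaging over $i$, we find that $W_j=W(X_j,Y_j')$ satisfies
\[
\E W_{j+1}\le(1+C/n)\,\E W_j-\frac{p_*\eta}n\,\Prb\{W_j>0\}.
\]
The value $0$ is absorbing, so $\Prb\{W_j>0\}$ is nonincreasing. Iterating for $t\le n$ steps gives $\Prb\{W_t>0\}\le CnW_0/(\eta t)$.

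Given the joint past and the site $i\in V$, the perturbation changes the law of the new spin of $Y'$ by at most $\eta/\sqrt{|V|}$. All unperturbed probabilities are at least $p_*$, so the relative entropy of this change is at most $C\eta^2/|V|$. Its average over $i$ is at most $C\eta^2/n$. By convexity and the chain rule, the path of $N(Y')$ up to time $t$ has relative entropy at most $C\eta^2$ with respect to the path of $N(Y)$.

By Pinsker's inequality, the distance in the statement is at most $C\eta+CnW_0/(\eta t)$. Take $\eta=\sqrt{nW_0/t}$. The claim is trivial if this number is $0$ or exceeds $1$.
\end{proof}

\section{Rapid Mixing and Cutoff}\label{rapid}

Throughout this section $K<K_*(\beta)$. Let $x(u)$ solve $\dot x=b(x)$ with $x(0)=x_0\in[-1,1]$. It tends to $0$ exponentially fast, and
\[
A(x_0):=\lim_{u\to\infty}e^{\lambda u}x(u)=x_0\exp\int_0^\infty\Big(\lambda+\frac{b(x(u))}{x(u)}\Big)du ,
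\]
where $b(x)/x$ means $-\lambda$ at $x=0$. The flow is odd and preserves order. Hence $|A(x_0)|\le A$, where
\begin{equation}\label{A}
A:=A(1)=\exp\int_0^1\Big(\frac{\lambda}{|b(x)|}-\frac1x\Big)dx .
\end{equation}

In this region $G(x)\ge cx^2$ and $G''(0)=\gamma\lambda$. Laplace's method in \eqref{HS} shows that the $\pi_n$-mean of $e^{\eta S/\sqrt n}$ tends to $e^{\eta^2v_0/2\lambda}$ for every $\eta\in\R$. So under $\pi_n$,
\begin{equation}\label{clt}
S/\sqrt n\Longrightarrow\mathcal N(0,v_0/\lambda),\qquad \E|m|\le C/\sqrt n .
\end{equation}

Fix $u\in\R$ and let $t=t_n(u)=\lfloor\frac{1}{2\lambda}n\log n+un\rfloor$. Let $\omega_n$ be configurations with $m(\omega_n)\to x_0$. Run the monotone coupling from $X_0=\omega_n$ and $Y_0\sim\pi_n$, and put $\alpha=A(x_0)e^{-\lambda u}$.

\begin{lemma}\label{shift}
We have $\sqrt n\,\Delta_t\to\alpha$ in probability. For any sequence of partitions into blocks,
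\[
N_{V,s}(X_t)-N_{V,s}(Y_t)=\frac{s\alpha|V|}{2\sqrt n}+o_P\big(\sqrt{|V|}\big).
\]
\end{lemma}

\begin{proof}
Lemma \ref{coalesce} with $I=[-1,1]$ gives $\E\rho_j\le Cne^{-cj/n}$ for $j\le t$, and we may assume that $c<\lambda$. Together with \eqref{clt} this gives
\begin{equation}\label{small}
\E\big(|m(X_j)|+|m(Y_j)|\big)\le Ce^{-cj/n}+Cn^{-1/2}.
\end{equation}
Since $|g_j+\lambda|\le C(|m(X_j)|+|m(Y_j)|)$, it follows that for fixed $L$,
\[
\frac1n\sum_{Ln\le j\le t}\E|g_j+\lambda|\le Ce^{-cL}+o(1).
\]
On $[0,Ln]$ we use \eqref{drift}, Doob's inequality and Gronwall's lemma. They show that $m(X_j)-x(j/n)$ and $m(Y_j)$ tend to $0$ uniformly in probability.

Put $R_j=e^{\lambda j/n}\prod_{i<j}(1+g_i/n)$. The last two observations show that $\max_{j\le t}|\log R_j|$ is bounded in probability. They also show that, uniformly for $t/2\le j\le t$, $R_j$ converges in probability to the exponential factor in the definition of $A(x_0)$. By \eqref{diff},
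\[
\frac{e^{\lambda j/n}\Delta_j}{R_j}=\Delta_0+\sum_{i<j}\frac{e^{\lambda(i+1)/n}}{R_{i+1}}\big(\xi_{i+1}+O(n^{-2})\big).
\]
The factor $R_{i+1}$ is known at time $i$. Keep only the terms with $R_{i+1}\ge1/L$. For large $L$ this changes nothing outside an event of small probability. The $O(n^{-2})$ terms then add up to $O(Ln^{-1/2})$. The martingale has variance at most
\[
CL^2n^{-2}\sum_{i<t}e^{(2\lambda-c)i/n}\le CL^2n^{-c/2\lambda}.
\]
Since $\Delta_0\to x_0$, Doob's inequality shows that
\begin{equation}\label{track}
\max_{j\le t}e^{\lambda j/n}|\Delta_j|\text{ is bounded in probability},\quad
\max_{t/2\le j\le t}|e^{\lambda j/n}\Delta_j-A(x_0)|=o_P(1).
\end{equation}
This proves the first claim.

Because $\lambda<1$, Lemma \ref{response} applies. In its sum,
\[
p_s(m(X_j))-p_s(m(Y_j))=\big(p_s'(0)+O(|m(X_j)|+|m(Y_j)|)\big)\Delta_j,\qquad p_s'(0)=\frac{s(1-\lambda)}2 .
\]
Moreover $n^{-1}\sum_{j<t}\theta^{t-1-j}e^{-\lambda j/n}\sim e^{-\lambda t/n}/(1-\lambda)$, and the terms with $j<t/2$ are a vanishing fraction of this sum. The second claim now follows from \eqref{small} and \eqref{track}.
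\end{proof}

\begin{thm}\label{thm:rapid}
Let $\beta>0$ and $0<K<K_*(\beta)$. Let $\lambda=1-K/\Kc$ and let $A$ be given by \eqref{A}. For every $u\in\R$,
\[
\lim_{n\to\infty}d\Big(\frac{n\log n}{2\lambda}+un\Big)=\erf\Big(A\sqrt{\frac{\lambda}{8v_0}}\;e^{-\lambda u}\Big).
\]
Consequently, for $0<\ve<1$,
\[
\tmix(\ve)=\frac{n\log n}{2\lambda}+\frac n\lambda\log\frac{A\sqrt{\lambda/8v_0}}{\erf^{-1}(\ve)}+o(n).
\]
\end{thm}

\begin{proof}
The distance between $\mathcal N(\alpha,v_0/\lambda)$ and $\mathcal N(0,v_0/\lambda)$ is
\[
f(\alpha)=\erf\big(|\alpha|\sqrt{\lambda/8v_0}\big).
\]
By Lemma \ref{shift} and \eqref{clt}, $S(X_t)/\sqrt n$ converges to the first of these laws. Starting from the all-plus configuration gives the lower bound.

For the upper bound fix $\delta\in(0,1)$. Let $\omega_n$ be a worst starting point for time $t+\lfloor\delta n\rfloor$, and pass to a subsequence along which $m(\omega_n)\to x_0$. Use the level sets of $\omega_n$ as blocks. Let $\nu_n\propto e^{hS}\pi_n$ with $h=\alpha\lambda/(v_0\sqrt n)$. By \eqref{clt} and the convergence of the exponential moments, $\|\nu_n-\pi_n\|\to f(\alpha)$.

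By \eqref{HS}, $\pi_n$ and $\nu_n$ are mixtures of the product measures $p(x)^{\otimes n}$. Call the two mixing variables $\chi$ and $\chi'$. After multiplication by $\sqrt n$ they converge to Gaussians with the same variance, and with means $0$ and $\alpha/(\gamma v_0)=\alpha/(1-\lambda)$. Under the quantile coupling, $\sqrt n(\chi'-\chi)\to\alpha/(1-\lambda)$ in probability.

Given $\chi$ and $\chi'$, generate $Y\sim\pi_n$ and $Y'\sim\nu_n$ from common uniform variables, one for each site. The difference $N_{V,s}(Y')-N_{V,s}(Y)$ has conditional mean $|V|(p_s(\chi')-p_s(\chi))$ and conditional variance at most $C|V||\chi'-\chi|$. Hence it equals $s\alpha|V|/(2\sqrt n)+o_P(\sqrt{|V|})$.

Glue this coupling to $(X_t,Y_t)$ along $Y=Y_t$. Lemma \ref{shift} gives $W(X_t,Y')\to0$ in probability. By Lemma \ref{smooth} and invariance under permutations within the blocks,
\[
\|P^{t+\lfloor\delta n\rfloor}(\omega_n,\cdot)-\nu_nP^{\lfloor\delta n\rfloor}\|\to0 .
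\]
Also $\|\nu_nP^{\lfloor\delta n\rfloor}-\pi_n\|\le\|\nu_n-\pi_n\|$. Therefore $\limsup d(t_n(u+\delta))\le f(Ae^{-\lambda u})$. Replace $u$ by $u-\delta$ and let $\delta\to0$.
\end{proof}

\section{Critical Mixing for the Continuous Phase Transition}\label{crit1}

We treat the points of the curve $K=K_*$ together with their scaling windows. Fix $r,r'\in\R$ and let the parameters depend on $n$ as follows. Taking $r=r'=0$ gives the curve itself.
\[
\begin{array}{c|c|c|c|c}
 &\beta_n&K_n&k&D(x)\\ \hline
\text{(C)}&\beta<\beta_c&\Kc(\beta)(1+rn^{-1/2})&3&rx-\frac{3v_0-1}{6v_0^2}x^3\\[3pt]
\text{(T)}&\beta_c+r'n^{-1/3}&\Kc(\beta_n)(1+rn^{-2/3})&5&rx+r'x^3-\frac9{20}x^5\\[3pt]
\text{(M)}&\beta>\beta_c&K_1(\beta)(1+rn^{-2/3})&2&rz+\frac12b''(z)x^2
\end{array}
\]
Here $b$, $v$ and $z$ refer to the limiting parameters, and $b_n$ denotes the drift at $(\beta_n,K_n)$. In cases (C) and (T) we set $z=0$. The first two lemmas of this section cover all three cases. Put
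\[
\ell=n^{-1/(k+1)},\qquad T=(n\ell)^2=n^{2k/(k+1)},\qquad x(\sigma)=\frac{m(\sigma)-z}{\ell},\qquad x_t=x(X_t).
\]

Taylor expansion shows that
\begin{equation}\label{Dlim}
\ell^{-k}b_n(z+\ell x)\to D(x)\quad\text{locally uniformly.}
\end{equation}
For (C) and (T) this follows from \eqref{taylor}, using $v_0=\frac13$ and $dv_0/d\beta=-\frac29$ at $\beta_c$. For (M) it follows from $\gamma v(z)=1$. The same expansions, and the strict negativity of $b$ on $(z,1]$, give a constant $R_0\ge1$ such that
\begin{equation}\label{Dbound}
\ell^{-k}b_n(z+\ell x)\le-c|x|^k\qquad\text{if }x\ge R_0\text{ and }z+\ell x\le1 .
\end{equation}
In case (M) this bound also holds if $x\le-R_0$ and $z+\ell x\ge z/2$. By \eqref{drift},
\begin{equation}\label{xdrift}
T\,\E[x_{t+1}-x_t\mid X_t]=\ell^{-k}b_n(z+\ell x_t)+O(\ell),\qquad T(x_{t+1}-x_t)^2\le4 .
\end{equation}
The limiting process is the diffusion
\begin{equation}\label{sde}
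dZ_u=D(Z_u)\,du+\sqrt{2v(z)}\,dB_u ,
\end{equation}
where $B$ is a standard Brownian motion. See \cite{BR} for a limit of this type for the critical Ising model.

\begin{lemma}\label{diffusion}
Suppose that $x_0\to x\in\R$, and fix $L>|x|$. Then $(x_{uT})_{u\ge0}$, stopped when it leaves $(-L,L)$, converges in law to the corresponding stopped solution of \eqref{sde}, jointly with the exit time. Moreover, with probability $1-o(1)$,
\begin{equation}\label{slave}
\big|N_{V,s}(X_t)-|V|p_s(z)\big|\le C_L\,n\ell
\end{equation}
for all $t\in[n\log n,n^2]$ before the exit. Here $p_s$ is evaluated at $(\beta_n,K_n)$.
\end{lemma}

\begin{proof}
By Azuma's inequality, the noise sum in \eqref{duhamel} exceeds $n\ell\ge n^{2/3}$ in absolute value with probability at most $2e^{-cn^{1/3}}$. Before the exit, $p_s(m_j)=p_s(z)+O(L\ell)$. A union bound over $t$ proves \eqref{slave}.

By \eqref{slave} and \eqref{var}, $T\,\E[(x_{t+1}-x_t)^2\mid X_t]\to2v(z)$ uniformly from time $n\log n=o(T)$ until the exit. The drift converges by \eqref{Dlim} and \eqref{xdrift}, and the jumps tend to $0$. These are the conditions of the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, which we apply with stopping. The exit time converges too, because a nondegenerate diffusion crosses a level immediately after reaching it.
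\end{proof}

\begin{lemma}\label{descent}
For $R\ge R_0$ and any starting configuration, the first time $\tau_R$ at which $x_t\le R$ satisfies $\E\tau_R\le CTR^{1-k}$.
\end{lemma}

\begin{proof}
The function $f(x)=-x^{1-k}$ is increasing and concave on $(0,\infty)$. By \eqref{Dbound} and \eqref{xdrift}, $f(x_t)$ has drift at most $-c/T$ while $x_t>R$. If $x_0>R$, then $f(x_t)$ stays in $[-(R/2)^{1-k},0]$ up to time $\tau_R$. Optional stopping gives the bound.
\end{proof}

For the rest of this section we are in case (C) or (T). Then $Z$ does not explode and is ergodic, with invariant law
\[
\mu(dx)\propto\exp\Big(\frac1{v_0}\int_0^xD\Big)dx .
\]
In \eqref{HS} we have $nG(\ell x)\to-v_0^{-1}\int_0^xD$. The tails are controlled by \eqref{Dbound} and by $b_n(x)\le1-x$. Given the mixing variable $\chi$, the magnetization is $\chi+b_n(\chi)$ up to fluctuations of order $n^{-1/2}=o(\ell)$. Hence
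\begin{equation}\label{statlim}
x(\sigma)\Longrightarrow\mu\quad\text{under }\pi_n .
\end{equation}
Let $Q_u$ be the transition kernel of $Z$, and define
\begin{equation}\label{Psi}
\Psi(u)=\sup_{x\in\R}\|Q_u(x,\cdot)-\mu\| .
\end{equation}

\begin{lemma}\label{Psireg}
The function $\Psi$ is continuous on $(0,\infty)$ and decreases strictly from $1$ to $0$.
\end{lemma}

\begin{proof}
We use the standard facts that $Q_u(x,\cdot)$ has a positive density, that it is continuous in $x$ in total variation, and that $Q_u$ acts on densities as a strongly continuous contraction semigroup on $L^1(\mu)$.

It\^o's formula gives $\frac d{du}\E Z_u^2\le C-c(\E Z_u^2)^{(k+1)/2}$. So for each $u>0$ the family $\{Q_u(x,\cdot)\}_{x\in\R}$ is tight. Writing $Q_u=Q_{u/2}Q_{u/2}$ shows that it is relatively compact in total variation. Strong continuity and ergodicity hold uniformly on compact sets, so $\Psi$ is continuous and tends to $0$.

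Solutions driven by the same $B$ from different points remain strictly ordered, so $\Psi>0$. A kernel with a positive density strictly decreases the distance between two distinct laws. By compactness, $\Psi$ is strictly decreasing. Finally $Q_u(0,\cdot)\Rightarrow\delta_0$ as $u\to0$, so $\Psi(0+)=1$.
\end{proof}

\begin{lemma}\label{merge}
Suppose that $x(X_0)$ and $x(Y_0)$ converge to the same real number. For any $\delta>0$ and any sequence of partitions into blocks, the total variation distance between the laws of $N(X_{\delta T})$ and $N(Y_{\delta T})$ tends to $0$.
\end{lemma}

\begin{proof}
First run the chains independently. The rescaled magnetizations converge to two independent copies of $Z$ with the same starting point. Their difference is a Brownian motion plus a locally Lipschitz term, so it changes sign at arbitrarily small times. Therefore, with probability $1-o(1)$, there is a time in $[n\log n,\delta T/2]$ at which $|S(X)-S(Y)|\le4$. Stop at the first such time.

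Fix a large $L$. Outside an event whose probability is small with $1/L$, the bound \eqref{slave} holds for both chains at this time. We may permute $Y$ within the blocks, since this does not affect its count chain. Restarting the clock, we then have $\rho_0\le Cn\ell\le Cn^{5/6}$ and $|\Delta_0|\le4/n$.

Next run the monotone coupling for $t=\lceil n\log n\rceil$ steps. Since $b'\le0$, we have $b_n'\le Cn^{-1/3}$ on $[-1,1]$. So \eqref{contract} gives $\E\rho_j\le Cn^{5/6}$ for $j\le t$. Using $|\Delta_j|\le\rho_j/n$ in \eqref{diff}, we get
\[
\E\Delta_{j+1}^2\le(1+Cn^{-4/3})\,\E\Delta_j^2+Cn^{5/6-3}.
\]
Thus $\max_{j\le t}\E\Delta_j^2\le Cn^{-7/6}\log n=o(1/n)$. Lemma \ref{response} now gives $W(X_t,Y_t)\to0$ in probability.

By Lemma \ref{smooth}, the counts can be matched in $n$ further steps with probability $1-o(1)$. After that they can be kept equal. The total time used is less than $\delta T$.
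\end{proof}

\begin{thm}\label{thm:crit}
In case {\em(C)} the dynamics has profile \eqref{Psi} on the scale $n^{3/2}$. In case {\em(T)} it has profile \eqref{Psi} on the scale $n^{5/3}$. In particular, for $0<\ve<1$ and $K=\Kc(\beta)$,
\[
\tmix(\ve)\sim\Psi^{-1}(\ve)\,n^{3/2}\quad(\beta<\beta_c),\qquad \tmix(\ve)\sim\Psi^{-1}(\ve)\,n^{5/3}\quad(\beta=\beta_c).
\]
\end{thm}

\begin{proof}
Let $X_0=\omega_n$ with $x(\omega_n)\to x\in\R$. Lemma \ref{diffusion} gives $x_{uT}\Rightarrow Q_u(x,\cdot)$. Total variation is lower semicontinuous under weak convergence. So \eqref{statlim} gives $\liminf d(uT)\ge\|Q_u(x,\cdot)-\mu\|$ for every $x$, which is the lower bound.

For the upper bound, approximate the density of $Q_u(x,\cdot)$ in $L^1(\mu)$ by bounded continuous probability densities $g$. Consider the measures proportional to $g(x(\sigma))\pi_n(\sigma)$. By \eqref{statlim} and a diagonal argument, there are exchangeable measures $\nu_n$ such that
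\[
x(\sigma)\Longrightarrow Q_u(x,\cdot)\text{ under }\nu_n,\qquad \|\nu_n-\pi_n\|\to\|Q_u(x,\cdot)-\mu\| .
\]
Couple $X_{uT}$ with a sample from $\nu_n$ so that their rescaled magnetizations differ by $o_P(1)$. These magnetizations are tight, and Lemma \ref{merge} holds uniformly over compact sets of starting values because it holds along every convergent sequence. Apply it with the level sets of $\omega_n$ as blocks. We obtain
\[
\limsup_n\|P^{(u+\delta)T}(\omega_n,\cdot)-\pi_n\|\le\lim_n\|\nu_n-\pi_n\|\le\Psi(u).
\]
By passing to subsequences, this bound is uniform over $|x(\omega_n)|\le R$.

By Lemma \ref{descent} and symmetry, the chain reaches $\{|x|\le R\}$ by time $\delta T$ from any starting point, with probability at least $1-CR^{1-k}/\delta$. The strong Markov property gives $\limsup d((u+3\delta)T)\le\Psi(u)+CR^{1-k}/\delta$. Let $R\to\infty$. Then replace $u$ by $u-3\delta$, let $\delta\to0$, and use Lemma \ref{Psireg}.
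\end{proof}

\section{Critical Mixing for the Discontinuous Phase Transition}\label{crit2}

We turn to case (M), where $T=n^{4/3}$. Write $a=-b''(z)/2>0$, so that $D(x)=rz-ax^2$. Equilibrium is concentrated near $0$, and the delay comes from the passage through $z$.

For $j\in\mathbb Z$ let $\zeta_j$ be independent, with the law of the time that \eqref{sde} takes to go from $j+1$ to $j$. The passage time from $+\infty$ to $-\infty$ is $\zeta=\sum_j\zeta_j$. The usual formula for mean hitting times gives
\[
\E\zeta=\frac1{v(z)}\iint_{x<x'}e^{\int_x^{x'}D/v(z)}\,dx\,dx'
=\sqrt{\frac{\pi}{av(z)}}\int_0^\infty e^{(rzw-aw^3/12)/v(z)}\,\frac{dw}{\sqrt w}<\infty .
\]
Each $\zeta_j$ has no atoms and has support $[0,\infty)$. Since the series converges, the same is true of $\zeta$. So $u\mapsto\Prb\{\zeta>u\}$ is continuous and decreases strictly from $1$ to $0$.

\begin{lemma}\label{passage}
Start from the all-plus configuration, and let $\tau$ be the first time at which $m_t\le z/2$. Then $\tau/T\Rightarrow\zeta$.
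\end{lemma}

\begin{proof}
Fix a large integer $R$. By Lemma \ref{descent}, the mean time for $x_t$ to reach $R$ is at most $CT/R$. By Lemma \ref{diffusion}, the further time to reach $-R$, divided by $T$, converges in law to $\sum_{-R\le j<R}\zeta_j$.

It remains to bound the time from $-R$ to $\tau$. Consider the region where $x_t<-R_0$ and $m_t>z/2$. By \eqref{Dbound}, \eqref{xdrift} and Taylor's formula, the drift of $1/|x_t|$ in this region is at most
\[
T^{-1}\big(-c+C\ell+C|x_t|^{-3}\big).
\]
After enlarging $R_0$ this is at most $-c/(2T)$. By optional stopping, the chain leaves the region in mean time at most $CT/R$, and it leaves through $-R_0$ with probability at most $R_0/R$. Let $R\to\infty$.
\end{proof}

\begin{thm}\label{thm:spin}
Let $\beta>\beta_c$ and $K=K_1(\beta)(1+rn^{-2/3})$. The dynamics has profile $\Psi(u)=\Prb\{\zeta>u\}$ on the scale $n^{4/3}$. In particular, $\tmix(\ve)\sim\Psi^{-1}(\ve)\,n^{4/3}$ for $0<\ve<1$.
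\end{thm}

\begin{proof}
The limiting free energy has its unique minimum at $0$. So $\pi_n(|m|\le z/2)\to1$ by \eqref{HS}. From the all-plus configuration we get $d(t)\ge\Prb\{\tau>t\}-o(1)$.

For the upper bound we may assume by symmetry that $m_0\ge0$. By monotone coupling with the all-plus chain, $m_t$ enters $[0,z/2]$ no later than $\tau$. Now apply Lemma \ref{coalesce} with $I=[-z/2,z/2]$ and a stationary second chain. It shows that $Cn\log n$ further steps bring the law within $o(1)$ of $\pi_n$. Thus $d(t)\le\Prb\{\tau>t-Cn\log n\}+o(1)$. Lemma \ref{passage} completes the proof.
\end{proof}

\section{Slow Mixing}\label{slow}

Now fix parameters with $K>K_*(\beta)$. Call a zero $w$ of $b$ a \emph{well} if $b'(w)<0$, and a \emph{saddle} otherwise. The saddles are $\pm y$, where $y=0$ in case (S2). Near $y$ we have $b(x)\sim a(x-y)^k$ with $a>0$. Here $k=1$ and $a=b'(y)$, unless $K=\Kc$, in which case $k=3$ and $a=(1-3v_0)/(6v_0^2)$. Put
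\[
\ell=n^{-1/(k+1)},\qquad U(x)=\frac{ax^{k+1}}{(k+1)v(y)},\qquad \Lambda=\int_\R e^{-U(x)}dx ,
\]
and define the time scale
\begin{equation}\label{Theta}
\Theta_n=n\ell\Lambda\sqrt{\frac{2\pi n}{v(y)|b'(z)|}}\;e^{n(G(y)-G(z))}.
\end{equation}
Explicitly,
\[
\Theta_n=\begin{cases}
\dfrac{2\pi n}{\sqrt{b'(y)|b'(z)|}}\;e^{n(G(y)-G(z))},&K\ne\Kc,\\[12pt]
\dfrac{\Gamma(1/4)\sqrt\pi}{(av_0)^{1/4}\sqrt{|b'(z)|}}\;n^{5/4}e^{-nG(z)},&K=\Kc .
\end{cases}
\]

Fix a small $\delta>0$ and remove from $[-1,1]$ the open $\delta$-neighborhoods of the saddles. What remains consists of one interval $I_w$ around each well $w$. Let $M_w=\pi_n(m\in I_w)$ and $\pi_n^w=\pi_n(\,\cdot\mid m\in I_w)$. By \eqref{local}, \eqref{FG} and Laplace's method,
\begin{equation}\label{mass}
M_w\sim\frac{e^{-nG(w)}}{\mathcal Z_n\sqrt{|b'(w)|}},\qquad \sum_wM_w\to1 .
\end{equation}
Let $\alpha_w(\sigma)$ be the probability, starting from $\sigma$, that $I_w$ is the first of these intervals visited by $m_t$. Let $w_-<y<w_+$ be the wells adjacent to $y$, and put $x(\sigma)=(m(\sigma)-y)/\ell$. All statements about $y$ have mirror images at $-y$.

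\begin{lemma}\label{relax}
Let $t_0=n^3$.

{\em(a)} We have $\|\pi_n^wP^t-\pi_n^w\|\to0$ uniformly for $t\le t_0$.

{\em(b)} We have $\|P^{t_0}(\sigma,\cdot)-\sum_w\alpha_w(\sigma)\pi_n^w\|\to0$ uniformly in $\sigma$.

{\em(c)} If $|m(\sigma)-y|<\delta$ and $\pm x(\sigma)\ge R$, then $\alpha_{w_\pm}(\sigma)\ge1-C/R$.
\end{lemma}

\begin{proof}
(a) By stationarity of $\pi_n$, we have $\pi_n^wP\le\pi_n^w$ on $\{m\in I_w\}$. So $\|\pi_n^wP-\pi_n^w\|$ is the probability of leaving this set in one step from $\pi_n^w$. This is at most $e^{-cn}$ by \eqref{local}. Now sum over $t$ steps.

(b) While $|m_t-y|<\delta$, we have $(m_t-y)b(m_t)\ge0$. So by \eqref{drift} and \eqref{var}, $(S_t-ny)^2$ has drift at least $p_*-C\delta$, which is at least $p_*/2$ for small $\delta$. Hence some $I_w$ is reached in mean time $O(n^2)$, and by time $n^{5/2}$ with probability $1-o(1)$. By Lemma \ref{coalesce}, in the next $n^2$ steps the chain coalesces with a copy started from $\pi_n^w$, with probability $1-o(1)$. Now use (a).

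(c) Consider the region where $x(X_t)>R_0$ and $m_t<y+\delta$. By \eqref{drift} and Taylor's formula, the drift of $1/x(X_t)$ there is at most
\[
(n\ell)^{-2}\big(-cx^{k-2}+C\ell x^{-2}+Cx^{-3}\big),\qquad x=x(X_t).
\]
This is negative if the constant $R_0$ is large. So the probability of leaving the region through $R_0$ is at most $R_0/R$. The other side is treated in the same way.
\end{proof}

We now compute the flux across a saddle. For $R\ge1$, let $\chi$ be a smooth function that equals $1$ on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and is monotone on the two remaining intervals. Put
\[
\Lambda_R=\int_\R\chi e^{-U},\qquad \Phi(x)=\frac1{\Lambda_R}\int_{-\infty}^x\chi e^{-U},\qquad \varphi_y(\sigma)=\Phi(x(\sigma)).
\]
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\pi_n)$.

\begin{lemma}\label{flux}
Suppose that $f:\Omega^n\to[0,1]$ satisfies $f=\sum_w\alpha_wh(w)+o(1)$ uniformly, for some numbers $h(w)\in[0,1]$. Then, for fixed $R$,
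\[
\langle P\varphi_y-\varphi_y,f\rangle=\frac{M_z}{\Theta_n}\big(h(w_-)-h(w_+)+O(1/R)+o(1)\big).
\]
\end{lemma}

\begin{proof}
The function $P\varphi_y-\varphi_y$ vanishes unless $|x(\sigma)|\le R+2$. On this set, \eqref{drift} and Taylor's formula give, with $x=x(\sigma)$,
\[
(n\ell)^2(P\varphi_y-\varphi_y)(\sigma)=ax^k\Phi'(x)+\tfrac12\E_\sigma(S_1-S_0)^2\,\Phi''(x)+o(1).
\]
Condition on $m$ and use \eqref{qconc} and \eqref{var}. Up to an error that tends to $0$ in conditional $L^1$, uniformly on this set, the right side equals
\[
v(y)\big(U'\Phi'+\Phi''\big)(x)=v(y)\,e^{-U(x)}\chi'(x)/\Lambda_R .
\]
The possible values of $x$ have spacing $1/(n\ell)$. By \eqref{local} and \eqref{FG}, each of them has $\pi_n$-probability
\[
(1+o(1))\,\frac{e^{-nG(y)}\,e^{U(x)}}{\mathcal Z_n\sqrt{2\pi nv(y)}} .
\]
The factors $e^{U}$ and $e^{-U}$ cancel.

The function $\chi'$ has integral $1$ on $[-R-1,-R]$ and integral $-1$ on $[R,R+1]$, and it vanishes elsewhere. By Lemma \ref{relax}(c), $f$ equals $h(w_-)$ on the first interval and $h(w_+)$ on the second, up to $O(1/R)+o(1)$. Also $\Lambda_R=\Lambda+O(1/R)$. Summing over $x$ gives the claim with the prefactor
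\[
\sqrt{\frac{v(y)}{2\pi n}}\;\frac{e^{-nG(y)}}{\mathcal Z_n\,n\ell\Lambda}.
\]
By \eqref{Theta} and \eqref{mass}, this prefactor is asymptotic to $M_z/\Theta_n$.
\end{proof}

In case (S3), let $p$ be the limit of $M_0$. By \eqref{mass},
\[
p=1\ \text{ if }K<K_c^{(1)},\qquad p=\frac1{1+2\sqrt{b'(0)/b'(z)}}\ \text{ if }K=K_c^{(1)},\qquad p=0\ \text{ if }K>K_c^{(1)}.
\]

\begin{thm}\label{thm:slow}
Let $K>K_*(\beta)$. On the scale $\Theta_n$ the dynamics has profile
\[
\Psi(u)=\begin{cases}\frac12e^{-2u},&K\ge\Kc,\\[3pt]
\max\big\{\frac12(e^{-u}+pe^{-u/p}),\ (1-p)e^{-u/p}\big\},&K<\Kc,\end{cases}
\]
where $e^{-u/p}$ means $0$ if $p=0$. In particular, $\tmix(\ve)\sim\Psi^{-1}(\ve)\,\Theta_n$ for all $0<\ve<\frac12$.
\end{thm}

\begin{proof}
Fix a well $w'$. Let $f_t=P^t\alpha_{w'}$, and let $H_t(w,w')$ be the mean of $f_t$ under $\pi_n^w$. The rows of $H_t$ sum to $1$, and $H_t(w,w')=H_t(-w,-w')$. By Lemma \ref{relax}(a,b), uniformly for $t\ge2t_0$,
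\begin{gather*}
f_t=\sum_w\alpha_wH_t(w,w')+o(1),\\
P^t(\sigma,\cdot)=\sum_{w,w'}\alpha_w(\sigma)H_t(w,w')\,\pi_n^{w'}+o(1),
\end{gather*}
where the second error is in total variation. The measures $\pi_n^{w'}$ have disjoint supports, and $\alpha_w=1$ on $\{m\in I_w\}$. So by convexity and \eqref{mass},
\begin{equation}\label{reduce}
d(t)=\max_w\frac12\sum_{w'}|H_t(w,w')-M_{w'}|+o(1).
\end{equation}

For a well $w$, let $\psi_w$ be the function $\varphi$ of the saddle on its left minus the function $\varphi$ of the saddle on its right. A missing term is replaced by $1$ on the left and by $0$ on the right. Then $0\le\psi_w\le1$, and $\psi_w=1$ on $\{m\in I_w\}$. On the rest of the support of $\psi_w$ we have $F(m)\ge G(w)+c$. Hence $\langle\psi_w,f_t\rangle=M_w(H_t(w,w')+o(1))$.

By reversibility, $\langle\psi_w,f_{j+1}-f_j\rangle=\langle P\psi_w-\psi_w,f_j\rangle$. Sum this over $2t_0\le j<t$ and apply Lemma \ref{flux}. Note that $t_0=o(\Theta_n)$, and that $H_j$ tends to the identity for $j\le2t_0$. Letting $R\to\infty$ after $n\to\infty$, we obtain
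\begin{multline}\label{ode}
\frac{M_w}{M_z}\big(H_t(w,w')-\mathbf 1\{w=w'\}+o(1)\big)\\
=\frac1{\Theta_n}\sum_{j<t}\ \sum_{\tilde w\text{ adjacent to }w}\big(H_j(\tilde w,w')-H_j(w,w')\big)+o(1),
\end{multline}
uniformly for $t/\Theta_n$ in bounded sets. We solve \eqref{ode} by Gronwall's lemma, taking $t=u\Theta_n$.

In case (S2), \eqref{ode} describes a two-state chain with jump rate $1$. So $H_t(z,\pm z)\to\frac12(1\pm e^{-2u})$, and \eqref{reduce} gives the claim.

In case (S3) with $p>0$, it describes a chain on $\{-z,0,z\}$. This chain jumps from $\pm z$ to $0$ at rate $1$, and from $0$ to each of $\pm z$ at rate $\lim M_z/M_0=(1-p)/(2p)$. Its nonzero decay rates are $1$ and $1/p$, and
\begin{gather*}
H_t(z,\pm z)\to\tfrac12\big(1-p+pe^{-u/p}\pm e^{-u}\big),\qquad H_t(z,0)\to p-pe^{-u/p},\\
H_t(0,0)\to p+(1-p)e^{-u/p}.
\end{gather*}
The distance to equilibrium therefore tends to $\frac12(e^{-u}+pe^{-u/p})$ from $\pm z$, and to $(1-p)e^{-u/p}$ from $0$.

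Finally, suppose that $p=0$. Take $w'=0$ in \eqref{ode}. The equations for $w=0$ and $w=z$ together give $H_t(z,0)\to0$, and then $\Theta_n^{-1}\sum_{j<t}H_j(0,0)\to0$. Next take $w'=z$ and subtract the equations for $w=z$ and $w=-z$. This gives $H_t(z,z)-H_t(z,-z)\to e^{-u}$. So the distance from $\pm z$ tends to $\frac12e^{-u}$.

For the start at $0$, there is some $j\in[2t_0,t]$ with $H_j(0,0)=o(1)$. By symmetry, $H_j(0,\pm z)=\frac12+o(1)$. Hence the chain started from $\pi_n^0$ is within $o(1)$ of $\pi_n$ at time $j$, and therefore also at time $t$. This completes the proof.
\end{proof}

The table collects Theorems \ref{thm:rapid}, \ref{thm:crit}, \ref{thm:spin} and \ref{thm:slow}. Its rows exhaust the quadrant $\beta>0$, $K>0$. In every row the leading constant of $\tmix(\ve)$ is given by the corresponding theorem, for all $0<\ve<\frac12$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
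\begin{tabular}{l|l|l}
parameters&order of $\tmix$&profile given by\\ \hline
$K<K_*$&$n\log n$, with cutoff&a Gaussian shift\\
$K=K_*$, $\beta<\beta_c$&$n^{3/2}$&a diffusion with cubic drift\\
$K=K_*$, $\beta=\beta_c$&$n^{5/3}$&a diffusion with quintic drift\\
$K=K_*$, $\beta>\beta_c$&$n^{4/3}$&the passage time $\zeta$\\
$K>K_*$, $K\ne\Kc$&$n\,e^{n(G(y)-G(z))}$&a two- or three-state chain\\
$K=\Kc$, $\beta>\beta_c$&$n^{5/4}e^{-nG(z)}$&a two-state chain
\end{tabular}
\end{center}

\end{document}
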